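\documentclass[12pt]{article}
\usepackage{natbib,amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}_p}
\newcommand{\PG}{\mathbb{P}_G}
\newcommand{\ZG}{\mathcal{Z}_G}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TN}{TN}

\begin{document}
\title{Gibbs sampling for generalized $G$-Wishart distributions beyond Generalized Bartlett graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized $G$-Wishart distributions are conjugate priors for Gaussian graphical models with one shape parameter per vertex. Khare, Rajaratnam and Saha gave a Gibbs sampler with standard conditionals for these distributions when the graph is Generalized Bartlett, and proved convergence without a rate. We remove the condition on the graph and supply a rate. We first construct a Gibbs sampler which uses only Gaussian and Gamma draws and applies to every graph and every vertex ordering. We then construct a block Gibbs sampler in which the entire precision matrix has a truncated Gaussian conditional, and whose steps can all be carried out exactly. For every graph on $p$ vertices and every posterior based on $n\ge1$ observations, its relaxation time is at most an absolute constant times $(1+p/n)\log^2(2p)$. The bound does not depend on the graph, the data, the scale matrix or the disparity between the shape parameters.
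\end{abstract}

\section{Introduction}

\noindent
In a Gaussian graphical model, the missing edges of a graph $G$ on $p$ vertices prescribe zeros in the precision matrix $\Omega$. The usual conjugate prior is the $G$-Wishart distribution \citep{roverato}. It can be simulated on any graph by updating one clique at a time \citep{piccioni} or one column at a time \citep{bhadra}. \citet{lenkoski} proposed a direct sampler, whose exactness has since been contested by \citet{tjelmeland}.

A single shape parameter does not allow different variables to be shrunk by different amounts. \citet{krs} therefore introduced the generalized $G$-Wishart distribution, which has a scale matrix $U$ and shape parameters $\delta_1,\ldots,\delta_p$. For this family the clique and column conditionals are no longer standard. The main result of \citet[Theorem 3 in the arXiv version]{krs} is that suitable Cholesky coordinates have Gaussian, Gamma or Generalized Inverse Gaussian conditionals, provided that the graph and its ordering are \emph{Generalized Bartlett} (GB). They also show that their parametrization requires this condition.

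This result has two limitations. First, the GB class is closed under taking induced subgraphs and does not contain $K_{3,3}$, so it contains a vanishing fraction of all graphs as $p$ grows. Second, the chain is shown to be Harris recurrent, but no rate is given. We know of no later work which removes either limitation. For nonnegative shapes the density is log-concave, so general methods such as the Dikin walk \citep{kookvempala,chenkook} are also available. These are Metropolis algorithms with small steps, and their iteration bounds grow polynomially with the dimension even for large samples.

In this paper we address both limitations. Theorem \ref{thm:column} gives a Gibbs sampler with Gaussian and Gamma draws for every ordered graph. Our main result, Theorem \ref{thm:gap}, concerns a second Gibbs sampler, also valid for every ordered graph. With $\delta_*=\min_k\delta_k\ge0$, its spectral gap $\gamma$ satisfies
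\[
\frac1\gamma\;\le\;c\,\log^2(2p)\,\frac{\delta_*+p}{\delta_*+1/p}
\]
for an absolute constant $c$. A posterior based on $n$ observations has $\delta_*\ge n$. Its relaxation time $1/\gamma$ is thus nearly linear in $p$ after one observation, and polylogarithmic once $n\ge p$.

Several ingredients come from earlier work. Lemma \ref{lem:riesz} is the classical construction of Riesz distributions \citep[Chapter VII]{faraut}. \citet{ellam}, among others, use auxiliary variables to remove determinants. The column update is that of \citet{wang} and \citet{bhadra}. The second sampler combines parameter expansion by a group \citep{liuwu} with the idea of the proximal sampler \citep{lst,gopi}. The closest work in that line is \citet{gu}, who sample uniformly from polytopes using a Gamma augmentation, a Poincar\'e inequality for the barrier metric, and an approximate simulation of the resulting conditional. The new element here is an augmentation which cancels the whole non-Gaussian factor of the density, at a cost that is uniform in the shapes.

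Section \ref{sec:prelim} fixes notation. Sections \ref{sec:column} and \ref{sec:block} present the two samplers, and Section \ref{sec:compare} compares them with other approaches. The longer proofs are collected in the Supplemental Document.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrix theoretic preliminaries}

\noindent
Let $\M$ be the space of symmetric $p\times p$ matrices, $\M^+$ the positive definite cone, and $\mathcal T$ the group of lower triangular matrices with positive diagonal. We write $\|A\|$ for the operator norm, $\|A\|_F$ for the Frobenius norm, and $A_\triangle$ for the lower triangular part of $A$, including the diagonal. Then
\begin{equation}\label{eq:trunc}
\|A_\triangle\|\le\tau\|A\|,\qquad \tau:=1+\lceil\log_2p\rceil .
\end{equation}
Indeed, recursive halving of the index set writes $A_\triangle-\diag(A)$ as a sum of $\tau-1$ matrices, each made of submatrices of $A$ in disjoint rows and disjoint columns. If $A$ has independent centered Gaussian entries of variance at most one, then
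\begin{equation}\label{eq:gordon}
\E\|A\|\le2\sqrt p .
\end{equation}
See \citet{davidson} for unit variances; the general case follows by Jensen's inequality.

Write $\Omega\in\M^+$ as $\Phi\Phi^T$ with $\Phi\in\mathcal T$, and let $D_k(\Omega)=\Phi_{kk}^2$. For $w\in\mathbb R^p$ and $H\in\M$, put
\[
\Delta_w(\Omega)=\prod_{k}D_k(\Omega)^{w_k/2},\qquad
\|H\|_w^2=\sum_{j,k}w_{\max(j,k)}H_{jk}^2,\qquad
\widetilde H=\Phi^{-1}H\Phi^{-T}.
\]
We have $\Delta_w(\Omega+tH)=\Delta_w(\Omega)\Delta_w(I+t\widetilde H)$ and $D_k(I+t\widetilde H)=1+t\widetilde H_{kk}-t^2\sum_{j<k}\widetilde H_{jk}^2+O(t^3)$. Hence the derivatives in the direction $H$ are
\begin{equation}\label{eq:hess}
\partial_H\log\Delta_w(\Omega)=\tfrac12\sum_kw_k\widetilde H_{kk},\qquad
\partial_H^2\log\Delta_w(\Omega)=-\tfrac12\|\widetilde H\|_w^2 .
\end{equation}

\subsection{Generalized $G$-Wishart distributions}

\noindent
Let $G$ be a graph with edge set $E$, whose vertices are labeled $1,\ldots,p$ in an arbitrary order. Let $\ZG$ be the space of $H\in\M$ with $H_{ij}=0$ whenever $i\ne j$ are not adjacent. Its dimension is $d=p+|E|$. For $U\in\M^+$, the generalized $G$-Wishart density on $\PG=\ZG\cap\M^+$ is
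\begin{equation}\label{eq:pi}
\pi(\Omega)\propto\Delta_\delta(\Omega)\exp\{-\tr(U\Omega)/2\}.
\end{equation}
It is proper when all $\delta_k\ge0$, because $D_k(\Omega)\le\tr\Omega$. Observing $n$ vectors with sample covariance $S$ replaces $U$ by $U+nS$ and each $\delta_k$ by $\delta_k+n$. Results about \eqref{eq:pi} therefore cover both priors and posteriors.

\begin{lem}\label{lem:riesz}
Suppose $w_k>p-k$ for all $k$. Let $B\in\mathcal T$ have independent entries, with $B_{kk}^2\sim\chi^2_{w_k-p+k}$ and $B_{jk}\sim N(0,1)$ for $j>k$. If $\Omega=\Phi\Phi^T$, then $C=B\Phi^{-1}$ has density
\[
f_w(C\mid\Omega)=c_w(C)\,\Delta_w(\Omega)\exp\{-\tr(C^TC\Omega)/2\},
\]
where $c_w$ does not depend on $\Omega$.
\end{lem}

\begin{proof}
The density of $B$ is proportional to $\prod_kB_{kk}^{w_k-p+k-1}\exp(-\|B\|_F^2/2)$, and the substitution $B=C\Phi$ has Jacobian $\prod_k\Phi_{kk}^{p-k+1}$.
\end{proof}

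\subsection{Poincar\'e inequalities}

\noindent
Let $\nu$ be a probability density on an open convex set, and let $g_x$ be a positive definite quadratic form for each $x$ in that set. Put $|\nabla F|_g^2=\sup_{H\ne0}(\partial_HF)^2/g_x(H)$. We say that $\nu$ satisfies the \emph{Poincar\'e inequality for $g$} if $\Var_\nu F\le\int|\nabla F|_g^2\,d\nu$ for all $C^1$ functions $F\in L^2(\nu)$. The Brascamp--Lieb inequality states that this holds whenever $\log\nu$ is $C^2$ and $-\partial_H^2\log\nu(x)\ge g_x(H)$ for all $x$ and $H$ \citep{bl,bobkov}.

The next lemma is a Cram\'er--Rao argument; related criteria appear in \citet{srinivasan}. It will be important that the kernel need not have total mass one.

\begin{lem}\label{lem:cr}
Let $\nu$ satisfy the Poincar\'e inequality for $g$. Let $\kappa(x,z)\ge0$ be such that, for bounded $\phi$, the function $\int\phi(z)\kappa(x,z)\,dz$ is $C^1$ and can be differentiated under the integral. Suppose that for some $J\ge1$ and all $x,H$,
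\[
\alpha(x):=\int\kappa(x,z)\,dz\ge\frac12,\qquad
\int_{\kappa>0}\frac{(\partial_H\kappa)^2}{\kappa}\,dz\le Jg_x(H).
\]
Then, for all bounded $f$ and $\phi$,
\[
\Var_\nu f\le8J\iint(f(x)-\phi(z))^2\kappa(x,z)\,dz\,\nu(dx).
\]
\end{lem}

\begin{proof}
Put $F=\alpha^{-1}\int\phi\kappa\,dz$ and $R=\int(\phi-F)^2\kappa\,dz$. The inner integral in the conclusion equals $\alpha(f-F)^2+R$. We have $\partial_HF=\alpha^{-1}\int(\phi-F)\partial_H\kappa\,dz$, and $\partial_H\kappa=0$ wherever $\kappa=0$. The Cauchy--Schwarz inequality gives $|\nabla F|_g^2\le4JR$. Therefore
\[
\Var_\nu f\le2\int(f-F)^2d\nu+2\Var_\nu F\le\int\{4\alpha(f-F)^2+8JR\}\,d\nu .\qedhere
\]
\end{proof}

\section{A tractable Gibbs sampler for arbitrary graphs}\label{sec:column}

\noindent
We first use Lemma \ref{lem:riesz} to raise all the shape parameters to a common value. Let
\[
M=\max\{0,\max_k(\delta_k+p-k+1)\},\qquad w_k=M-\delta_k .
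\]
For a vertex $i$ with neighbor set $\mathcal N_i$, let $\Omega_{-i}$ be $\Omega$ with row and column $i$ deleted. Put
\[
\beta_i=\Omega_{\mathcal N_i,i},\qquad A_i=\big((\Omega_{-i})^{-1}\big)_{\mathcal N_i,\mathcal N_i},\qquad \eta_i=\Omega_{ii}-\beta_i^TA_i\beta_i .
\]

\begin{thm}\label{thm:column}
Let $G$ be any ordered graph, $U\in\M^+$, and $\delta\in\mathbb R^p$ any vector for which \eqref{eq:pi} is proper. Give $(\Omega,C)$ the density $\pi(\Omega)f_w(C\mid\Omega)$ and put $U'=U+C^TC$. Given $C$ and $\Omega_{-i}$, the variables $\beta_i$ and $\eta_i$ are independent, with
\[
\beta_i\sim N\left(-\frac{A_i^{-1}U'_{\mathcal N_i,i}}{U'_{ii}},\frac{A_i^{-1}}{U'_{ii}}\right),\qquad
\eta_i\sim\mathrm{Gamma}\left(\frac M2+1,\ \mathrm{rate}\ \frac{U'_{ii}}2\right).
\]
The chain which draws $C$ and then updates $i=1,\ldots,p$ in turn is positive Harris recurrent. It converges to $\pi$ in total variation from every point of $\PG$.
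\end{thm}

\begin{proof}
Given $C$, the density of $\Omega$ is proportional to $|\Omega|^{M/2}\exp\{-\tr(U'\Omega)/2\}$. Fix $\Omega_{-i}$. The map $(\beta_i,\Omega_{ii})\mapsto(\beta_i,\eta_i)$ has unit Jacobian, and $\Omega$ is positive definite exactly when $\eta_i>0$. Moreover,
\[
|\Omega|=|\Omega_{-i}|\,\eta_i,\qquad
\tr(U'\Omega)=U'_{ii}(\eta_i+\beta_i^TA_i\beta_i)+2\beta_i^TU'_{\mathcal N_i,i}+\text{constant}.
\]
This gives the conditionals and the invariance of $\pi$.

Now fix $C$, a starting point $\Omega$, and an end point $\Omega'\in\PG$. Update $i$ draws the final values of the free entries $(i,j)$ with $j\le i$, and provisional values of those with $j>i$. All these draws have a joint density, which is positive whenever the $p$ successive matrices are positive definite. If the provisional values are zero, the matrix after update $i$ is block diagonal. Its blocks are a principal submatrix of $\Omega'$ and a principal submatrix of $\Omega$, so it is positive definite. The same then holds for all small provisional values. Integrating out these values and $C$, we obtain a transition density which is positive on $\PG\times\PG$. The conclusion follows from \citet[Theorem 1 and Corollary 1]{tierney}.
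\end{proof}

\noindent
If $\Omega^{-1}$ is maintained by rank two updates, a sweep costs $O(p^3+\sum_i|\mathcal N_i|^3)$ operations. Neither a special ordering nor a cover of the graph is needed.

\section{A block Gibbs sampler with a uniform rate of convergence}\label{sec:block}

\noindent
From now on all $\delta_k\ge0$. To obtain a rate which depends neither on $U$ nor on $\max_k\delta_k$, we update all entries of $\Omega$ together.

\subsection{A reparametrization of the precision matrix}

\noindent
We shall write $\Omega=Z(I+X)Z^T$, where $Z\in\mathcal T$ and $X\in\M$ is a small auxiliary matrix. For fixed $Z$, both the zero constraints and $\tr(U\Omega)$ are affine in $X$. We choose the distribution of $X$ so that the remaining factor $\Delta_\delta$ cancels. Put
\[
K=10^7\tau^2,\qquad b_k=\delta_k+2(p-k+1),\qquad s_k=K(\delta_k+2p),\qquad\Lambda=\diag(s).
\]
Note that $b_k\le s_k/K$ and $s_k\ge2Kp$. Orthogonality, volume and standard Gaussian vectors in $\M$ will refer to the inner product $\langle\cdot,\cdot\rangle_s$ of the norm $\|\cdot\|_s$. We also need a second norm and one of its balls,
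\[
\tn H=p^{-1/2}\|\Lambda^{1/2}H_\triangle\|,\qquad\cK=\{X\in\M:\tn X\le100\}.
\]
The following lemma is proved in Supplemental Section \ref{pf:window}.

\begin{lem}\label{lem:window}
(a) We have $\tn H\le p^{-1/2}\|H\|_s$. A standard Gaussian vector $\xi$ in any linear subspace of $\M$ satisfies $\E\tn\xi\le2$.

\noindent
(b) If $X\in\cK$, then $\|X\|\le1/2$. Write $I+X=\Psi\Psi^T$ with $\Psi\in\mathcal T$. For $T\in\{\Psi,\Psi^{-1}\}$ and $H\in\M$,
\[
\|\Lambda^{1/2}(T-I)\|\le\tfrac17\sqrt{Kp},\qquad\tfrac12\|H\|_s\le\|THT^T\|_s\le2\|H\|_s .
\]
\end{lem}

\noindent
Define a probability density $\rho$ on $\cK$ by
\[
\rho(X)\propto\frac{q(X)}{\Delta_b(I+X)},\qquad
q(X)=\exp\Big\{-\tfrac12\|X\|_s^2+\tfrac12\sum_kb_kX_{kk}\Big\}1_{\cK}(X).
\]
It does not involve $G$ or $U$. For an affine subspace $\cA$ of $\M$, let $\TN(m,\cA)$ be the truncated Gaussian distribution on $\cA$ with density proportional to $\exp(-\|X-m\|_s^2/2)1_\cK(X)$. For $W\in\M$ and $Z\in\mathcal T$, put
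\[
m(W)_{jk}=\frac{(\diag(b)-W)_{jk}}{2s_{\max(j,k)}},\qquad\cA_Z=Z^{-1}\ZG Z^{-T}-I,
\]
and let $\mu_Z$ be the orthogonal projection of $m(Z^TUZ)$ onto $\cA_Z$.

\begin{lem}\label{lem:cond}
(a) If $X\sim\rho$ and $C\mid X\sim f_b(\cdot\mid I+X)$, then $X\mid C\sim\TN(m(C^TC),\M)$.

\noindent
(b) Let $(\Omega,X)\sim\pi\otimes\rho$ and $Z=\Phi\Psi^{-1}$, so that $\Omega=Z(I+X)Z^T$. With respect to left Haar measure on $\mathcal T$, the density of $Z$ given $\Omega$ is
\begin{equation}\label{eq:channel}
r(Z\mid\Omega)=c\,q(Z^{-1}\Omega Z^{-T}-I)\,\frac{\Delta_\delta(ZZ^T)}{\Delta_\delta(\Omega)},
\end{equation}
where $c$ depends on neither $Z$ nor $\Omega$. Moreover, $X\mid Z\sim\TN(\mu_Z,\cA_Z)$.
\end{lem}

\begin{proof}
Completing the square shows that, as a function of $X$,
\begin{equation}\label{eq:square}
q(X)\exp\{-\tr(WX)/2\}\propto\exp\{-\|X-m(W)\|_s^2/2\}1_\cK(X).
\end{equation}
Together with Lemma \ref{lem:riesz}, this proves (a).

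The substitution $I+X=\Psi\Psi^T$ has Jacobian $2^p\prod_k\Psi_{kk}^{p-k+1}$, and $\prod_k\Psi_{kk}^{-(p-k+1)}d\Psi$ is a right Haar measure. By the choice of $b$, the density of $\Psi$ with respect to this measure is proportional to $q(X)\prod_k\Psi_{kk}^{-\delta_k}$. The map $\Psi\mapsto\Phi\Psi^{-1}$ carries this measure to a left Haar measure which does not depend on $\Phi$. Since $\Psi_{kk}=\Phi_{kk}/Z_{kk}$, we obtain \eqref{eq:channel}.

In the product $\pi(\Omega)r(Z\mid\Omega)$ the factor $\Delta_\delta(\Omega)$ cancels. For fixed $Z$, the map $\Omega\mapsto X$ is an affine bijection from $\ZG$ to $\cA_Z$, and $X\in\cK$ already implies $\Omega\in\M^+$. The last assertion follows from \eqref{eq:square} with $W=Z^TUZ$.
\end{proof}

\subsection{The Gibbs sampler}

\noindent
A truncated Gaussian is easy to simulate when its center lies well inside $\cK$. When $\mu_Z$ does not, we move along a single direction, chosen as follows. Let $x,y$ be leading left and right singular vectors of $\Lambda^{1/2}(\mu_Z)_\triangle$, and put $\lambda(H)=p^{-1/2}x^T\Lambda^{1/2}H_\triangle y$. Then
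\begin{equation}\label{eq:lambda}
|\lambda(H)|\le\tn H,\qquad\lambda(\mu_Z)=\tn{\mu_Z}.
\end{equation}
Let $v_Z$ maximize $\lambda$ over $\{H\in Z^{-1}\ZG Z^{-T}:\|H\|_s=1\}$. Ties are broken by a fixed measurable rule. One iteration from the state $(\Omega,X)$ consists of two steps.

\begin{description}
\item[\underline{Step 1}] Draw $C\sim f_b(\cdot\mid I+X)$ by Lemma \ref{lem:riesz}. If $\tn{m(C^TC)}\le50$, replace $X$ by a draw from $\TN(m(C^TC),\M)$. Otherwise keep $X$. In both cases keep $\Omega$.
\item[\underline{Step 2}] Form $Z=\Phi\Psi^{-1}$ from the current state. If $\tn{\mu_Z}\le50$, replace $X$ by a draw from $\TN(\mu_Z,\cA_Z)$. Otherwise replace it by a draw from $\TN(\mu_Z,X+\mathbb Rv_Z)$. Set $\Omega=Z(I+X)Z^T$.
\end{description}

\noindent
In operation counts, a Gamma or univariate (truncated) normal draw has unit cost, and an eigendecomposition of size $O(p)$ has cost $O(p^3)$.

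\begin{thm}\label{thm:block}
For every ordered graph, both steps are Gibbs updates for $\pi\otimes\rho$. An iteration can be carried out exactly in $O(d^3)$ expected operations, uniformly in the current state, $U$ and $\delta$.
\end{thm}

\begin{proof}
Let $Y_1=C$ if $\tn{m(C^TC)}\le50$, and $Y_1=(C,X)$ otherwise. Let $Y_2=Z$ if $\tn{\mu_Z}\le50$, and otherwise let $Y_2$ consist of $Z$ and the line $X+\mathbb Rv_Z$. By Lemma \ref{lem:cond}, Step 1 redraws $X$ given $Y_1$, and Step 2 redraws the state given $Y_2$.

If the center has $\tn\cdot$-norm at most $50$, an untruncated draw falls in $\cK$ with probability at least $0.96$, by Lemma \ref{lem:window}(a) and Markov's inequality. We repeat the draw until this happens. On a line, we need a univariate normal restricted to an interval of the form $\{t:\|A+tA'\|\le1\}$. Its endpoints solve a generalized eigenvalue problem of size $2p$.

Finally, the standard basis of $\ZG$ gives a basis of $Z^{-1}\ZG Z^{-T}$ consisting of matrices of rank at most two. Each entry of its Gram matrix involves at most four sums $\sum_{j,k}s_{\max(j,k)}a_ja'_k$, and each sum takes $O(p)$ operations using partial sums. Since $d\ge p$, the linear algebra costs $O(d^3)$.
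\end{proof}

\subsection{Rate of convergence}

\noindent
Let $P_1$ and $P_2$ be the Markov operators of the two steps, acting on the mean zero functions in $L^2(\pi\otimes\rho)$, and let $\Pi=\E[\,\cdot\mid\Omega]$. Both $\Pi$ and $P_2=\E[\,\cdot\mid Y_2]$ are orthogonal projections, and $P_1$ is self-adjoint. Define the spectral gap by
\[
\gamma=1-\|P_2P_1P_2\| .
\]
Then $1-\gamma$ is the spectral radius of the transition operator $P_1P_2$. Since $(P_1P_2)^t=P_1P_2(P_2P_1P_2)^{t-1}$, the distribution $\nu_t$ after $t\ge1$ iterations satisfies
\begin{equation}\label{eq:chi}
\chi^2(\nu_t\,\|\,\pi\otimes\rho)\le(1-\gamma)^{2(t-1)}\chi^2(\nu_0\,\|\,\pi\otimes\rho).
\end{equation}

We need three lemmas, which are proved in Supplemental Sections \ref{pf:poincare}--\ref{pf:outer}.

\begin{lem}\label{lem:poincare}
The density $\pi$ satisfies the Poincar\'e inequality for $g_\Omega(H)=\frac16\|\widetilde H\|^2_{\delta+1/p}$, where $1/p$ is added to each shape parameter.
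\end{lem}

\begin{lem}\label{lem:inner}
We have $\Pi\preceq P_1\preceq\frac78I+\frac18\Pi$. Also, $\rho\{\tn X\le12\}\ge1/2$.
\end{lem}

\begin{lem}\label{lem:outer}
Let $J=800K(\delta_*+2p)/(\delta_*+1/p)$. Then $\|P_2\Pi\|^2\le1-1/(32J)$.
\end{lem}

\noindent
They combine to give our main result.

\begin{thm}\label{thm:gap}
There are absolute constants $c_1,c_2>0$ such that, for every ordered graph $G$ on $p$ vertices, every $U\in\M^+$ and every $\delta\in[0,\infty)^p$,
\[
\frac{c_1}{\log^2(2p)}\,\frac{\delta_*+1/p}{\delta_*+p}\;\le\;\gamma\;\le\;\frac{c_2}{\log^2(2p)}\,\frac{\delta_p+1}{\delta_p+p}.
\]
\end{thm}

\begin{proof}
Lemma \ref{lem:inner} and the identity $\|P_2\Pi P_2\|=\|P_2\Pi\|^2$ give
\[
\|P_2\Pi\|^2\le1-\gamma\le\tfrac78+\tfrac18\|P_2\Pi\|^2 .
\]
This is the usual comparison of a hybrid Gibbs sampler with an ideal one \citep[see][]{qin}. Lemma \ref{lem:outer} now yields $\gamma\ge1/(256J)$, which is the lower bound.

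For the upper bound, take $f=\log D_p(\Omega)$. The first inequality above gives $\gamma\le\E\Var(f\mid Y_2)/\Var f$. Conditioning on all entries except $\Omega_{pp}$ shows that $D_p$ is Gamma distributed with shape $\delta_p/2+1$. Hence
\[
\Var f=\sum_{j\ge1}(\delta_p/2+j)^{-2}\ge\frac2{\delta_p+2}.
\]
Given $Y_2$, the matrix $X$ is a unit variance Gaussian restricted to a convex set, and $f$ differs from $\log D_p(I+X)$ by a constant. By \eqref{eq:hess} and Lemma \ref{lem:window}(b),
\[
|\partial_H\log D_p(I+X)|=|(\Psi^{-1}H\Psi^{-T})_{pp}|\le2s_p^{-1/2}\|H\|_s .
\]
The Brascamp--Lieb inequality gives $\Var(f\mid Y_2)\le4/s_p$. Thus $\gamma\le2(\delta_p+2)/s_p$.
\end{proof}

\noindent
When $\delta_p=\delta_*\ge1$, the theorem determines the gap of this sampler up to an absolute constant, for every $G$ and $U$. The lower bound uses only that $\ZG$ is a linear subspace which meets $\M^+$. It therefore also holds under equality constraints on the entries of $\Omega$, such as those of \citet{hojsgaard}.

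A suitable starting distribution gives a mixing time with the same uniformity. Let $\hat Z\hat Z^T$, with $\hat Z\in\mathcal T$, maximize the concave function $\log\Delta_b(\Omega)-\tr(U\Omega)/2$ over $\PG$. Draw $Y\sim\TN(0,\cA_{\hat Z})$ and $X_0\sim\TN(0,\M)$ independently, and set $\Omega_0=\hat Z(I+Y)\hat Z^T$.

\begin{cor}\label{cor:mix}
There is an absolute constant $c_3$ such that, from this start and for $0<\varepsilon<1$, the distribution of $\Omega_t$ is within $\varepsilon$ of $\pi$ in total variation whenever
\[
t\ge1+\gamma^{-1}\{c_3p^2\log(2p)+\log(1/\varepsilon)\}.
\]
\end{cor}

\noindent
See Supplemental Section \ref{pf:mix} for the proof.

\section{Comparison with other approaches}\label{sec:compare}

\subsection{The Generalized Bartlett sampler}

\noindent
The sampler of \citet{krs} admits no bound like Theorem \ref{thm:gap}, even on decomposable graphs. Take two isolated vertices, $U=I$ and $\delta=(1,t)$. Then $D_1\sim\chi^2_3$ and $D_2\sim\chi^2_{t+2}$ are independent, and that sampler alternates between the coordinates $D_1$ and $D_2/D_1$. Its spectral gap is at most
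\[
\frac{\E\Var(\log D_1\mid D_2/D_1)}{\Var\log D_1}\le\frac{\Var\log D_2}{\Var\log D_1}=O(1/t).
\]
The gap in Theorem \ref{thm:gap} stays bounded away from zero as $t\to\infty$.

\subsection{General log-concave samplers}

\noindent
The warm start bound of \citet{kookvempala} for the Dikin walk is at least linear in $d$, which can be of order $p^2$. \citet{chenkook} obtain $p^4$ iterations, up to logarithms, for exponential densities on truncated positive semidefinite cones. These results allow constraints that ours does not. For generalized $G$-Wishart posteriors, Theorem \ref{thm:gap} gives $O((1+p/n)\log^2(2p))$ iterations from a warm start at fixed accuracy. As in the Dikin walk, an iteration factorizes a $d\times d$ matrix.

Our constants are very large and have not been optimized, so these comparisons concern orders of growth and not practical running times. We prove no rate for the cheaper sampler of Theorem \ref{thm:column}. We also do not know whether the factor $\log^2(2p)$ can be removed by another choice of $s$ and $\cK$.

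\newpage
\appendix
\section*{Supplemental Document}
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:window}}\label{pf:window}

(a) For symmetric $H$,
\begin{equation}\label{eq:equiv}
\|\Lambda^{1/2}H_\triangle\|_F\le\|H\|_s\le\sqrt2\,\|\Lambda^{1/2}H_\triangle\|_F ,
\end{equation}
which gives the first claim. If $\xi$ is standard Gaussian on all of $\M$, the entries of $\Lambda^{1/2}\xi_\triangle$ are independent with variance at most one, so \eqref{eq:gordon} applies. For a subspace, add an independent standard Gaussian vector in the orthogonal complement and use Jensen's inequality.

(b) We have $\|X\|\le3\|X_\triangle\|\le300/\sqrt{2K}\le1/2$, and so $\|\Psi^{-1}\|\le\sqrt2$. If $R$ is upper triangular, then $(AR)_\triangle=(A_\triangle R)_\triangle$ for every $A$. Taking lower triangular parts in $\Psi=(I+X)\Psi^{-T}$ therefore gives
\[
\Lambda^{1/2}\big(\Psi-\diag(\Psi)^{-1}\big)=\big(\Lambda^{1/2}X_\triangle\Psi^{-T}\big)_\triangle .
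\]
By \eqref{eq:trunc}, this matrix has norm at most $100\tau\sqrt{2p}$. Since $|\psi^{-1}-1|\le|\psi-\psi^{-1}|$ for $\psi>0$, the diagonal matrix $\Lambda^{1/2}(\diag(\Psi)^{-1}-I)$ obeys the same bound. Hence $\|\Lambda^{1/2}(\Psi-I)\|\le200\tau\sqrt{2p}$. As $\Psi^{-1}-I=-(\Psi-I)\Psi^{-1}$, both choices of $T$ satisfy
\[
\|\Lambda^{1/2}(T-I)\|\le400\tau\sqrt p\le\tfrac17\sqrt{Kp}.
\]
In particular $\|T\|\le8/7$. Using $(THT^T)_\triangle=((TH)_\triangle T^T)_\triangle$ and $\sqrt{Kp}\,\|H\|_F\le\|H\|_s$, we get
\[
\|\Lambda^{1/2}(THT^T)_\triangle\|_F\le\tfrac87\big(\|\Lambda^{1/2}H_\triangle\|_F+\|\Lambda^{1/2}(T-I)\|\,\|H\|_F\big)\le\big(\tfrac87\big)^2\|H\|_s .
\]
Since $\sqrt2(8/7)^2<2$, the upper bound follows from \eqref{eq:equiv}. The upper bound for $T^{-1}$ gives the lower bound for $T$. \qed

\subsection{Proof of Lemma \ref{lem:poincare}}\label{pf:poincare}

We use a Lipschitz perturbation argument of the kind found in \citet{aida}. Let $\pi'$ be the density \eqref{eq:pi} with shapes $\delta_k+1/p$. By \eqref{eq:hess} and the Brascamp--Lieb inequality, it satisfies the Poincar\'e inequality for $g'(H)=\frac12\|\widetilde H\|^2_{\delta+1/p}$. We have $\pi=e^\psi\pi'$ with $\psi=\text{constant}-\frac1{2p}\log|\Omega|$, and
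\[
(\partial_H\psi)^2=\frac{(\tr\widetilde H)^2}{4p^2}\le\frac{\|\widetilde H\|_F^2}{4p}\le\frac12g'(H).
\]
Given a $C^1$ function $F\in L^2(\pi)$, choose $a$ so that $h=(F-a)e^{\psi/2}$ has mean zero under $\pi'$. Then
\[
\|h\|_{L^2(\pi')}\le\Big(\int|\nabla h|_{g'}^2\,d\pi'\Big)^{1/2}\le\Big(\int|\nabla F|_{g'}^2\,d\pi\Big)^{1/2}+2^{-3/2}\|h\|_{L^2(\pi')} .
\]
The lemma follows, because $\Var_\pi F\le\|h\|^2_{L^2(\pi')}$ and $(1-2^{-3/2})^{-2}<3$. \qed

\subsection{Proof of Lemma \ref{lem:inner}}\label{pf:inner}

We first show that, for every $X\in\cK$,
\begin{equation}\label{eq:good}
\Pr\{\tn{m(C^TC)}\le1\mid X\}\ge0.9 .
\end{equation}
Write $C=B\Psi^{-1}$ as in Lemma \ref{lem:riesz}, and let $\Theta=\diag(b)^{1/2}$. With $a_k=b_k-p+k$, we have $\E(B_{kk}-\sqrt{a_k})^2\le\Var(B_{kk}^2)/a_k=2$ and $0\le\sqrt{b_k}-\sqrt{a_k}\le\sqrt p$. Together with \eqref{eq:gordon}, this gives
\[
\E\|B-\Theta\|\le2\sqrt p+\sqrt{2p}+\sqrt p\le5\sqrt p .
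\]
Consider the lower triangular matrix $F=C-\Theta=(B-\Theta)\Psi^{-1}+\Theta(\Psi^{-1}-I)$. By Markov's inequality and Lemma \ref{lem:window}(b), with probability at least $0.9$,
\[
\|F\|\le50\sqrt{2p}+\sqrt p/7\le71\sqrt p .
\]
Now $(C^TC-\Theta^2)_\triangle=\Theta(F+\diag F)+(F^TF)_\triangle$. On the above event, \eqref{eq:trunc} gives
\[
\tn{m(C^TC)}=\frac{\|\Lambda^{-1/2}(C^TC-\Theta^2)_\triangle\|}{2\sqrt p}\le\frac{71}{\sqrt K}+\frac{71^2\,\tau}{2\sqrt{2K}}<1 .
\]
This proves \eqref{eq:good}.

On the event in \eqref{eq:good}, an untruncated draw lies in $\{\tn X\le12\}$ with probability at least $9/11$, by Lemma \ref{lem:window}(a). Truncation to $\cK$ can only increase this probability. Since Step 1 preserves $\rho$, we get $\rho\{\tn X\le12\}\ge0.9\cdot9/11>1/2$.

Next, on $\cK$,
\[
\mathcal I(H):=\tfrac12\|\Psi^{-1}H\Psi^{-T}\|_b^2\le\tfrac2K\|H\|_s^2\le\tfrac12\|H\|_s^2 .
\]
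By \eqref{eq:hess}, $-\partial_H^2\log\rho=\|H\|_s^2-\mathcal I(H)$. Hence $\rho$ satisfies the Poincar\'e inequality for $\frac12\|H\|_s^2$ on the interior of $\cK$. Also by \eqref{eq:hess}, $\mathcal I$ is the Fisher information of the exponential family $f_b(\cdot\mid I+X)$. In view of \eqref{eq:good}, Lemma \ref{lem:cr} applies with $J=1$ to
\[
\kappa(X,C)=f_b(C\mid I+X)\,1\{\tn{m(C^TC)}\le50\}.
\]
Taking $\phi=\E[f(X)\mid C]$ gives $\Var_\rho f\le8\,\E\Var(f(X)\mid Y_1)$ for bounded $f$, and hence for all $f\in L^2(\rho)$. On $L^2(\rho)$, Step 1 acts by the positive semidefinite operator $f\mapsto\E[\E[f\mid Y_1]\mid X]$. Its spectrum on mean zero functions thus lies in $[0,7/8]$. Since Step 1 neither uses nor changes $\Omega$, the operator inequalities follow. \qed

\subsection{Proof of Lemma \ref{lem:outer}}\label{pf:outer}

We apply Lemma \ref{lem:cr} to the density \eqref{eq:channel} multiplied by a smooth cutoff.

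\medskip\noindent
\textbf{The cutoff.} Let $h$ be the squared $\|\cdot\|_s$-distance to the convex set $\{\tn X\le13\}$. Its gradient has length $2\sqrt h$ and is $2$-Lipschitz. Hence the gradient of $(1-h)_+^2$ has length at most $2$ and is $12$-Lipschitz. Let $\zeta$ be the convolution of $(1-h)_+^2$ with a smooth probability density supported in the unit ball of $\|\cdot\|_s$. Then $0\le\zeta\le1$. By Lemma \ref{lem:window}(a), $\zeta=1$ on $\{\tn X\le12\}$ and $\zeta=0$ outside $\{\tn X\le15\}$. Moreover,
\begin{equation}\label{eq:cutoff}
|\partial_H\zeta|\le2\|H\|_s,\qquad|\partial_H^2\zeta|\le12\|H\|_s^2 .
\end{equation}

\medskip\noindent
\textbf{The information bound.} Put $\kappa(\Omega,Z)=r(Z\mid\Omega)\zeta(X)^2$, where $X=Z^{-1}\Omega Z^{-T}-I$, and let $dZ$ denote left Haar measure. The integral $\int\kappa\,dZ=\int\zeta^2d\rho$ does not depend on $\Omega$, and it is at least $1/2$ by Lemma \ref{lem:inner}. The function $u=\sqrt r\,\zeta$ is smooth, because $\zeta$ is supported in the interior of $\cK$. Its support in $Z$ is compact, locally uniformly in $\Omega$, so we may differentiate under the integral.

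Let primes denote derivatives in $\Omega$ along $H\in\ZG$, with $Z$ fixed. Then $X'=\Psi\widetilde H\Psi^T$ and $X''=0$. By \eqref{eq:channel} and \eqref{eq:hess}, on the support of $u$,
\[
-(\log r)''=\|X'\|_s^2-\tfrac12\|\widetilde H\|_\delta^2\le\|X'\|_s^2 .
\]
Differentiating the constant $\int u^2dZ$ twice gives $\int(u'^2+uu'')\,dZ=0$. Therefore
\begin{align*}
\int_{\kappa>0}\frac{\kappa'^2}{\kappa}\,dZ
&=4\int u'^2dZ=2\int(u'^2-uu'')\,dZ\\
&=\int r\,\{-\zeta^2(\log r)''+2\zeta'^2-2\zeta\zeta''\}\,dZ\\
&\le33\int r\,\|X'\|_s^2\,dZ\le132\|\widetilde H\|_s^2 ,
\end{align*}
by \eqref{eq:cutoff} and Lemma \ref{lem:window}(b). The ratio $(t+2p)/(t+1/p)$ decreases in $t\ge0$, so the last expression is at most $Jg_\Omega(H)$, with $g$ as in Lemma \ref{lem:poincare}. For bounded $\phi$ and bounded $f(\Omega)$ of mean zero, Lemma \ref{lem:cr} now gives
\begin{equation}\label{eq:outer}
\E f^2\le8J\,\E\big[\zeta(X)^2(f(\Omega)-\phi(Z))^2\big].
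\end{equation}

\medskip\noindent
\textbf{The update along a line.} Suppose $\tn{\mu_Z}>50$. By the choice of $v_Z$ and Lemma \ref{lem:window}(a), every $X\in\cA_Z$ satisfies
\[
\lambda(X-\mu_Z)=\lambda(v_Z)\langle X-\mu_Z,v_Z\rangle_s,\qquad0\le\lambda(v_Z)\le p^{-1/2}.
\]
If $\tn X\le25$, then $\lambda(X-\mu_Z)<-25$ by \eqref{eq:lambda}. Hence $\langle X-\mu_Z,v_Z\rangle_s\le-a$, where $a=25\sqrt p$. The translation $X\mapsto X+av_Z$ keeps every such point in $\cK$, because $\tn{av_Z}\le25$. It multiplies the Gaussian density by
\[
\exp\{-a\langle X-\mu_Z,v_Z\rangle_s-a^2/2\}\ge e^{a^2/2}.
\]
It also preserves each line parallel to $v_Z$ and Lebesgue measure on that line. Consequently,
\begin{equation}\label{eq:escape}
\E[\zeta(X)^2\mid Y_2]\le\Pr\{\tn X\le25\mid Y_2\}\le e^{-300p}\qquad\text{on }\{\tn{\mu_Z}>50\}.
\end{equation}

\medskip\noindent
\textbf{Conclusion.} In \eqref{eq:outer}, take $\phi(Z)=\E[f\mid Z]$ if $\tn{\mu_Z}\le50$, and $\phi(Z)=0$ otherwise. In the first case $\phi=P_2f$. In the second case we use $\zeta^2f^2\le2(f-P_2f)^2+2\zeta^2(P_2f)^2$ and \eqref{eq:escape}. This gives
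\[
\E f^2\le16J\,\E(f-P_2f)^2+16Je^{-300p}\,\E f^2 .
\]
Since $J\le1600Kp^2$ and $\tau\le2p$, we have $16Je^{-300p}\le2\cdot10^{12}p^4e^{-300p}<1/2$. Hence $\E(f-P_2f)^2\ge\E f^2/(32J)$. Bounded functions are dense and $P_2$ is an orthogonal projection, so the lemma follows. \qed

\subsection{Proof of Corollary \ref{cor:mix}}\label{pf:mix}

By \eqref{eq:chi}, it suffices to bound the initial density relative to $\pi\otimes\rho$ by $\exp\{O(p^2\log(2p))\}$. For $w\ge0$, the function
\[
h_w(X)=\tfrac12\sum_kw_kX_{kk}-\log\Delta_w(I+X)
\]
is convex and vanishes at $0$ together with its gradient. It is linear in $w$, so $0\le h_\delta\le h_b\le h_s/K$. Taylor's formula, \eqref{eq:hess} and Lemma \ref{lem:window}(b) give
\begin{equation}\label{eq:taylor}
\tfrac1{16}\|X\|_s^2\le h_s(X)\le\|X\|_s^2\qquad(X\in\cK).
\end{equation}
By Lemma \ref{lem:window}(a), the density of $\TN(0,\cA)$ on any linear subspace $\cA$ is at most $2\exp(-\|X\|_s^2/2)$. Since $\rho\propto\exp(-\|X\|_s^2/2+h_b)$ on $\cK$, the density of $X_0$ relative to $\rho$ is at most $2\int\exp(-\|X\|_s^2/4)\,dX=e^{O(p^2)}$.

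The maximizer $\hat Z\hat Z^T$ exists, because the objective tends to $-\infty$ at the boundary of $\PG$ and at infinity. The space $\cA_{\hat Z}$ is linear, and the first order condition reads $\tr(\hat Z^TU\hat ZY)=\sum_kb_kY_{kk}$ for $Y\in\cA_{\hat Z}$. Under $\pi$, the matrix $Y=\hat Z^{-1}\Omega\hat Z^{-T}-I$ therefore has density proportional to $e^{-V}$ on $\{Y\in\cA_{\hat Z}:I+Y\in\M^+\}$, where
\[
V(Y)=h_\delta(Y)+\sum_k(p-k+1)Y_{kk}.
\]
On $\cK$ we have $V\le\|Y\|_s^2/2+p^2$. So the density of $\Omega_0$ relative to $\pi$ is at most $2e^{p^2}\int e^{-V}$.

It remains to bound this integral. Since $\tr(I+Y)\ge\|I+Y\|_F\ge\|Y\|_F-\sqrt p$,
\[
V(Y)+2p^2\ge u(Y):=h_\delta(Y)+\|Y\|_F .
\]
If $\|Y\|_s=1$, then $Y\in\cK$ and $\|Y\|_F\le1/2$, and \eqref{eq:taylor} gives
\[
\frac1{16K}\le\frac{h_s(Y)}K=h_\delta(Y)+p(\tr Y-\log|I+Y|)\le h_\delta(Y)+p\|Y\|_F^2\le p\,u(Y).
\]
The function $u$ is convex and nonnegative, with $u(0)=0$. Hence $u(Y)\ge(\|Y\|_s-1)/(16Kp)$ throughout its domain. Integration in polar coordinates yields
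\[
\int e^{-V}\le e^{2p^2+1}(32Kpd)^d=\exp\{O(p^2\log(2p))\},
\]
as required. \qed

\end{document}
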